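\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Products of several Cantor sets]{PRODUCTS OF SEVERAL CANTOR SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many connected components a product of $n\geq2$ Cantor sets containing the origin can have, for all values of their thicknesses. In particular, we find the optimal thickness condition for the product to be an interval. If only the thicknesses are prescribed, the largest possible number of components is one, two, or infinite. For two sets, the transition from two to infinity occurs on the curve found by Hunt, Kan and Yorke and by Kraft in the study of intersections. This answers three questions of Takahashi.
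\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sums and products of Cantor sets}

Arithmetic of Cantor sets goes back to Hall's work on continued fractions \cite{Hall}, and it plays a central role in the theory of homoclinic bifurcations \cite{Newhouse}, \cite{PalisTakens}. The usual tool is Newhouse's thickness $\tau(\cdot)$, which is recalled in section \ref{sec:prelim}. Astels \cite{Astels} proved that $K_1+\dots+K_n$ contains an interval if
\begin{equation}\label{astels}
\sum_{i=1}^n\frac{\tau(K_i)}{1+\tau(K_i)}\geq1,
\end{equation}
and that it is an interval if, in addition, the sets have comparable sizes. He also treated products of sets away from the origin by taking logarithms.

Products of sets that contain the origin behave differently. They were studied by Takahashi \cite{T}, in connection with the spectrum of the Labyrinth model \cite{Labyrinth}. He calls a Cantor set $K$ a \emph{$0^+$-Cantor set} if $\min K=0$, and a \emph{$0$-Cantor set} if it accumulates at $0$ from both sides.

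\begin{thm}[Theorems 1.2--1.5 of \cite{T}]\label{known}
Let $K,L$ be Cantor sets with $\tau(K)=M$ and $\tau(L)=N$. Then $K\cdot L$ is an interval in each of the following cases:
\begin{itemize}
\item[(1)] $K$ is a $0^+$-Cantor set, $L$ is a $0^+$- or a $0$-Cantor set, and $N\geq(2M+1)/M^2$;
\item[(2)] $K,L$ are $0$-Cantor sets and $2(M+1)(N+1)\leq(MN-1)^2$.
\end{itemize}
These bounds are optimal. Moreover, if $M\geq N$ and the condition
\begin{equation}\label{HKY}
M\geq\frac{N^2+3N+1}{N^2}\quad\text{and}\quad N\geq\frac{(2M+1)^2}{M^3}
\end{equation}
fails, then the product of two $0$-Cantor sets with these thicknesses can have infinitely many components.
\end{thm}

Three of the questions left open in \cite{T} are the following. Is (\ref{HKY}) the true threshold for infinitely many components? When the inequality in (2) fails, the product can consist of two intervals; are three or more sometimes impossible, as conjectured there? What happens for three or more factors?

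Among later works, Athreya, Reznick and Tyson \cite{ART} studied products of the middle-third Cantor set, and Pathak \cite{Pathak} found intervals in products of many central Cantor sets. Jiang \cite{Jiang1}, \cite{Jiang2} proved thickness theorems for images $f(K_1,\dots,K_n)$ and applied them to products of self-similar sets. His theorems need bounds on ratios of partial derivatives of $f$, and for a product these ratios are unbounded near the origin. As far as we know, the three questions have remained open. We answer all of them.

\subsection{Main results}

We begin with two factors.

\begin{thm}\label{two}
Let $M\geq N>0$, and let $K,L$ be Cantor sets containing $0$ with $\tau(K)\geq M$ and $\tau(L)\geq N$. If (\ref{HKY}) holds, then $K\cdot L$ is an interval or a disjoint union of two intervals.

Furthermore, if (\ref{HKY}) fails, then for every $k\geq2$ there exist $0$-Cantor sets $K,L$ with $\tau(K)=M$ and $\tau(L)=N$ such that $K\cdot L$ is a disjoint union of $k$ closed intervals.
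\end{thm}

Thus (\ref{HKY}) is the exact threshold, both for three components and for infinitely many. The conjecture of \cite{T} follows, since for example $(M,N)=(5,1)$ satisfies (\ref{HKY}) but not the inequality in Theorem \ref{known}(2). As noted in \cite{T}, the curve that bounds (\ref{HKY}) first appeared in the work of Hunt, Kan and Yorke \cite{HKY} and Kraft \cite{Kraft} on one-point intersections of Cantor sets. We do not use their theorems.

For the rest of the paper, fix $n\geq2$, numbers $\tau_1\geq\dots\geq\tau_n>0$, and $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$.

\begin{dfn}
A compact set $K\neq\{0\}$ containing $0$ is \emph{two-sided} if $\min K<0<\max K$, and \emph{one-sided} otherwise. A tuple $(K_1,\dots,K_n)$ of Cantor sets containing $0$ is
\begin{itemize}
\item[(1)] \emph{admissible} if $\tau(K_i)\geq\tau_i$, and $K_i$ is one-sided when $\epsilon_i=0$ and two-sided when $\epsilon_i=1$;
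\item[(2)] \emph{exact} if $\tau(K_i)=\tau_i$, and $K_i$ is a $0^+$-Cantor set when $\epsilon_i=0$ and a $0$-Cantor set when $\epsilon_i=1$.
\end{itemize}
We write $\Pi=K_1\cdots K_n=\{x_1\cdots x_n\mid x_i\in K_i\}$.
\end{dfn}

Put
\begin{equation*}
\beta_i(t)=\frac{1+\tau_it}{1+\tau_i},\qquad
\rho_i(t)=\frac{\tau_i-(2\tau_i+1)t}{1+\tau_i},\qquad
\sigma_i=\frac{\tau_i}{2\tau_i+1},
\end{equation*}
and $F(t)=\prod_i\beta_i(t)$. Let $q$ be the smallest solution of $F(q)=q$ in $(0,1]$, and write $\rho_i=\rho_i(q)$. Then $\rho_1\geq\dots\geq\rho_n$. Note that $q<1$ precisely when $\sum_i\tau_i/(1+\tau_i)>1$; compare (\ref{astels}).

\begin{thm}\label{interval}
The product $\Pi$ of an admissible tuple is an interval if
\begin{itemize}
\item[(a)] $\rho_i\geq0$ for some $i$ with $\epsilon_i=0$, or
\item[(b)] $\rho_2>0$ and $\rho_1\rho_2\geq q$.
\end{itemize}
Furthermore, if neither holds, there is an exact tuple whose product is a disjoint union of two intervals.

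In particular, let all $\tau_i$ equal $\tau$, and put $\sigma=\tau/(2\tau+1)$. Then the optimal condition is $(1-\sigma)^n\leq\sigma$ for one-sided sets, and $(1-\sigma-\sigma^2)^n\leq\sigma^2$ for two-sided sets.
\end{thm}

For $n=2$ the last two conditions give Takahashi's constants $(1+\sqrt5)/2$ and $1+\sqrt2$. For $n=3$ they give $0.871\ldots$ and $1.306\ldots$, and as $n\to\infty$ the thresholds are asymptotic to $(\log n)/n$ and $(2\log n)/n$.

Theorem \ref{two} also extends to any number of factors.

\begin{thm}\label{trichotomy}
Let $K_1,\dots,K_n$ be Cantor sets containing $0$ with $\tau(K_i)\geq\tau_i$. If
\begin{equation}\label{HKYn}
F(\sigma_1^2)\leq\sigma_1^2\quad\text{and}\quad
\Bigl(1+\frac{3\tau_2+1}{\tau_1\tau_2}\Bigr)\prod_{j=2}^n\beta_j(\sigma_2^2)\leq1,
\end{equation}
then $\Pi$ is an interval or a disjoint union of two intervals.

Furthermore, if (\ref{HKYn}) fails, then every finite number of components greater than one, as well as infinitely many, is attained by $0$-Cantor sets with $\tau(K_i)=\tau_i$.
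\end{thm}

These results come from a count of components that covers all values of the parameters. For $0<s\leq1$, define
\begin{equation*}
h_i(s)=\frac{\epsilon_is+(1+\tau_i)s^2}{\tau_i},\quad
\alpha_i(s)=\min\{\beta_i(s^2),h_i(s)\},\quad
\Phi(s)=\frac1{s^2}\prod_{i=1}^n\alpha_i(s).
\end{equation*}
We write $\Phi\leq1$ if $\Phi(s)\leq1$ for all $s\in(0,1]$. By Lemma \ref{check}, this amounts to at most $n$ explicit inequalities.

\begin{thm}\label{count}
Assume that condition (a) of Theorem \ref{interval} fails.
\begin{itemize}
\item[(1)] Suppose that $\Phi\leq1$ and that at least two of the $\epsilon_i$ equal $1$. Then the product of an admissible tuple is a disjoint union of $k+1$ closed intervals, where $k$ is finite and
\begin{equation}\label{bound}
q^k>\rho_1\rho_2.
\end{equation}
Furthermore, every $k\geq1$ satisfying (\ref{bound}) is attained by an exact tuple.
\item[(2)] In all other cases, for every $k\geq1$ there is an exact tuple whose product is a disjoint union of $k+1$ closed intervals. There is also one whose product has infinitely many components.
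\end{itemize}
\end{thm}

\subsection{Structure of this paper}
Section \ref{sec:prelim} contains definitions and two elementary lemmas, and section \ref{sec:param} collects inequalities between the parameters. In section \ref{sec:gaps} we show that small gaps can be filled in without changing the product, and we prove the key estimate for the remaining gaps, Lemma \ref{key}. The main results are proved in section \ref{sec:proofs}. Section \ref{sec:special} discusses special cases, and section \ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\begin{dfn}
Let $K\subset\mathbb R$ be a compact set with more than one point. A \emph{gap} of $K$ is a component of $\mathbb R\setminus K$; the two unbounded components are included. The \emph{thickness} of $K$ is
\begin{equation*}
\tau(K)=\inf\frac{\operatorname{dist}(U,V)}{\min\{|U|,|V|\}},
\end{equation*}
where $U,V$ are distinct gaps, at least one of them bounded, and $|\cdot|$ denotes length.
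\end{dfn}

This is the form of Newhouse's definition used in \cite{T}. Filling in bounded gaps does not decrease the thickness.

If $0\in K$, every gap $U$ lies on one side of the origin. We write $a(U)$ and $b(U)$ for the absolute values of its \emph{inner} and \emph{outer} endpoints, so that $U=\pm(a(U),b(U))$. The same notation is used for any open or closed interval on one side of the origin.

The next lemma allows us to remove a gap without changing a product. For sums, this method goes back to Hall \cite{Hall}; see also \cite{Astels}.

\begin{lem}\label{remove}
Let $U=\pm(a,b)$ with $0<a<b$, and let $0<\theta\leq a/b$. Suppose that every nonzero point of a set $E$ lies in an interval $\pm[\theta y,y]\subset E$. Then $U\cdot E\subset\partial U\cdot E$.
\end{lem}

\begin{proof}
Let $z=xw$ with $x\in U$ and $0\neq w\in E$, and let $J=\pm[\theta y,y]\subset E$ contain $w$. The closed interval $z/J$ contains $x$. It is not contained in $U$, since $\theta\leq a/b$. Hence it contains an endpoint of $U$. The case $w=0$ is trivial.
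\end{proof}

Our examples will be built from intervals, and then turned into Cantor sets as follows.

\begin{lem}\label{cantor}
Let $E_1,\dots,E_n$ be compact sets with $\tau(E_i)=\tau_i$, and let $0<\theta<1$. Suppose that each $E_i$ is the union of $\{0\}$ and of intervals $\pm[c,d]$ with $0\leq c\leq\theta d$, $d>0$, whose interiors are disjoint. Then there are Cantor sets $K_i\subset E_i$ with $\tau(K_i)=\tau_i$ and $K_1\cdots K_n=E_1\cdots E_n$. Moreover, $K_i$ accumulates at $0$ from the same sides as $E_i$.
\end{lem}

\begin{proof}
Call the given intervals pieces. From the middle of each piece of $E_1$, remove an open interval of relative length $\eta$, where
\begin{equation*}
\frac{1-\eta}{1+\eta}\geq\theta\quad\text{and}\quad\frac{1-\eta}{2\eta}\geq\tau_1.
\end{equation*}
By the first inequality, Lemma \ref{remove} applies with $E=E_2$, so the product does not change. By the second, the thickness does not change. The two remaining parts of each piece serve as new pieces, with a larger $\theta<1$.

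Repeat this for $E_2,\dots,E_n,E_1,E_2,\dots$ in turn, choosing a new $\eta$ each time, and let $K_i$ be the limit sets. By compactness, their product is the original one. The lengths of the pieces tend to zero and their endpoints are never removed. So $K_i$ is a Cantor set with the stated behavior at $0$. Any two gaps of $K_i$ are present at some finite stage, and so $\tau(K_i)=\tau_i$.
\end{proof}

\section{Estimates of the parameters}\label{sec:param}

The polynomial $F$ is strictly convex on $[0,1]$, with $F(0)>0$ and $F(1)=1$. Hence
\begin{equation}\label{convex}
F(t)>t\ \text{ on }[0,q),\qquad F(t)\leq t\ \text{ on }[q,1].
\end{equation}
Write $\gamma_i=\tau_i/(1+\tau_i)$. Direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
\tau_i\beta_i(t)=\rho_i(t)+(1+\tau_i)t,\qquad
\rho_i(t)=\gamma_i(1-t)-t=\gamma_i(1-t/\sigma_i),\\
\rho_i(s^2)-s=\gamma_i(1+s)(1-s/\sigma_i).
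\end{gathered}
\end{equation}
Put $s_i=\sigma_i$ if $\epsilon_i=1$, and $s_i=\sqrt{\sigma_i}$ if $\epsilon_i=0$. Since $\tau_i(\beta_i(s^2)-h_i(s))=\rho_i(s^2)-\epsilon_is$, we get
\begin{equation}\label{break}
\alpha_i(s)=h_i(s)\ \text{ for }s\leq s_i,\qquad
\alpha_i(s)=\beta_i(s^2)\ \text{ for }s\geq s_i.
\end{equation}

\begin{lem}\label{check}
We have $\Phi\leq1$ if and only if $\Phi(s_i)\leq1$ for all $i$. If all $\epsilon_i$ equal $1$, this is equivalent to (\ref{HKYn}).
\end{lem}

\begin{proof}
Between consecutive points of $\{s_1,\dots,s_n,1\}$, each $\alpha_i$ is a polynomial with nonnegative coefficients. So $\log\Phi$ is a convex function of $\log s$ there. Also $\Phi(1)=1$. For $s\leq\min\{s_1,s_2\}$, the function
\begin{equation*}
\Phi(s)=\frac{h_1(s)}s\cdot\frac{h_2(s)}s\cdot\prod_{j\geq3}\alpha_j(s)
\end{equation*}
is increasing. This proves the first claim. If all $\epsilon_i$ equal $1$, then $s_1\geq s_2\geq\cdots$, and only $s_1$ and $s_2$ need to be checked. By (\ref{break}), the two resulting inequalities are (\ref{HKYn}).
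\end{proof}

\begin{lem}\label{constants}
Assume that $\Phi\leq1$, and that $\rho_i<0$ whenever $\epsilon_i=0$. Put $r=\rho_1/q$ and $\kappa_j=\tau_jq/(1+\tau_jq)$. Then
\begin{itemize}
\item[(1)] $q\leq\sigma_1^2<1/4$, $\ r\geq q^{-1/2}\geq1/\sigma_1>2$, and $\epsilon_1=1$;
\item[(2)] $\sum_{j\geq2}\kappa_j\leq1/(1+\tau_1)$;
\item[(3)] $1+\tau_j\leq r^2-r$ for all $j\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $q>\sigma_1^2$. Since $\rho_i<0$ means $q>\sigma_i$, we have $\sqrt q>s_i$ for every $i$. For $s$ slightly less than $\sqrt q$, (\ref{convex}) and (\ref{break}) then give $\Phi(s)=F(s^2)/s^2>1$, a contradiction. So $q\leq\sigma_1^2$, and $\rho_1\geq\sqrt q$ by (\ref{identities}). This proves (1).

Next, $F(q)=q$ gives
\begin{equation*}
1+\frac{1-q}{q(1+\tau_1)}=\frac{\beta_1(q)}q=\prod_{j\geq2}\frac1{\beta_j(q)}
=\prod_{j\geq2}\Bigl(1+\frac{1-q}q\,\kappa_j\Bigr)\geq1+\frac{1-q}q\sum_{j\geq2}\kappa_j,
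\end{equation*}
which proves (2).

In particular $\kappa_j\leq1/(1+\tau_1)$, that is, $\tau_1\tau_j\leq1/q$. Since $1/q\leq r^2$, $\tau_j\leq\tau_1$ and $1/\tau_1\leq r-2$, we get $\tau_j\leq r$ and $\tau_j\leq r^2(r-2)$. If $r^2-2r-1\geq0$, the first bound gives (3). Otherwise the second one does, because
\begin{equation*}
r^2(r-2)-(r^2-r-1)=(r-1)(r^2-2r-1).\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{compare}
\begin{itemize}
\item[(1)] If $\epsilon_1=\epsilon_2=1$, $\rho_2>0$ and $\rho_1\rho_2\geq q$, then $\Phi\leq1$.
\item[(2)] If all $\epsilon_i$ equal $1$ and $\Phi\leq1$, then $\rho_2>0$ and $\rho_1\rho_2\geq q^2$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $s^2\geq q$, then $\Phi(s)\leq F(s^2)/s^2\leq1$. Let $s^2<q$, so that $\alpha_j(s)\leq\beta_j(q)$ for all $j$. For $i=1,2$, the function $h_i(s)/s^2$ is decreasing and $h_i(s)/s$ is increasing. By (\ref{identities}), their values at $s=q/\rho_i$ are $\beta_i(q)/q$ and $\beta_i(q)/\rho_i$. Hence $\Phi(s)\leq F(q)/q=1$ if $s\geq q/\rho_1$, and $\Phi(s)\leq F(q)/(\rho_1\rho_2)\leq1$ if $s\leq q/\rho_1\leq q/\rho_2$.

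(2) Lemma \ref{constants} applies, so $\rho_1>0$. Suppose that $\rho_1\rho_2<q^2$. Put $P=1/q$ and $\mu=P-1/\gamma_1$. Since $\rho_iP=\gamma_i(P-1)-1$, we have
\begin{equation*}
\gamma_2(P-1)<1+\frac1r=\frac{\gamma_1(P-1)}r,
\quad\text{so}\quad
\frac1{\sigma_2}=1+\frac1{\gamma_2}>1+\frac r{\gamma_1}=\mu.
\end{equation*}
Also $\sqrt P\geq1+1/\gamma_1$, so $\mu\geq P-\sqrt P+1\geq\sqrt P$. Thus $s=1/\mu$ satisfies $\sigma_2<s\leq\sqrt q\leq\sigma_1$. By (\ref{break}),
\begin{equation*}
\frac{\alpha_1(s)}{s^2}=\frac{\mu+1+\tau_1}{\tau_1},\qquad
\alpha_j(s)=\beta_j(q)\bigl(1-\kappa_j(1-Ps^2)\bigr)\quad(j\geq2).
\end{equation*}
By Lemma \ref{constants}(2),
\begin{equation*}
\prod_{j\geq2}\alpha_j(s)\geq\frac q{\beta_1(q)}\Bigl(1-\frac{1-Ps^2}{1+\tau_1}\Bigr)
=\frac{\tau_1+Ps^2}{P+\tau_1}>\frac{\tau_1+s}{P+\tau_1}.
\end{equation*}
Finally, $(\mu+1+\tau_1)\tau_1=\tau_1(P+\tau_1)-1$ and $(\mu+1+\tau_1)s>1$. Therefore $\Phi(s)>1$, a contradiction.
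\end{proof}

\section{Estimates of the gaps}\label{sec:gaps}

\subsection{Small gaps}

\begin{dfn}
Let $U$ be a bounded interval on one side of the origin, and write $a=a(U)<b=b(U)$. Put
\begin{equation*}
e_i(U)=b+\tau_i(b-a),\qquad f_i(U)=\tau_i(b-a)-a.
\end{equation*}
The \emph{$i$-level} of $U$ is $t=a/e_i(U)\in[0,1)$. A bounded gap of $K_i$ is \emph{large} if its $i$-level is less than $q$, and \emph{small} otherwise.
\end{dfn}

Both $e_i$ and $f_i$ increase when $U$ is enlarged. In terms of the level,
\begin{equation}\label{level}
a=t\,e_i(U),\qquad b=\beta_i(t)\,e_i(U),\qquad f_i(U)=\rho_i(t)\,e_i(U).
\end{equation}
In particular, $a/b=t/\beta_i(t)$ is an increasing function of $t$. For $n=2$ and $\tau_1\tau_2>1$, the large gaps are the $C_{K,L}$-bad gaps of \cite{T}.

\begin{lem}\label{fill}
Let $K_1,\dots,K_n$ be compact sets containing $0$ with $\tau(K_i)\geq\tau_i$. Let $K_i^*$ be the union of $K_i$ and its small gaps. Then $K_1^*\cdots K_n^*=K_1\cdots K_n$.
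\end{lem}

\begin{proof}
Suppose that $z\notin K_1\cdots K_n$. The solutions of $x_1\cdots x_n=z$ with $x_i\in K_i^*$ form a compact set. It is covered by the open sets $\{x_i\in U\}$, where $U$ is a small gap of $K_i$, and hence by finitely many of them. So it suffices to show that removing finitely many small gaps from the sets $K_i^*$ does not change the product.

Remove them one at a time, in order of nondecreasing level. Suppose that the current sets are $E_1,\dots,E_n$, and that the next gap is a gap $U$ of $K_i$ with level $t\in[q,1)$. Every bounded gap of $E_j$ is a gap of $K_j$ with $j$-level at most $t$. In particular, these gaps accumulate only at $0$.

Let $\pm[c,d]$ be a component of the nonnegative or the nonpositive part of $E_j$. We claim that $c\leq\beta_j(t)d$. If $c>0$, the component lies between two gaps. The shorter one, $V$, satisfies $d-c\geq\tau_j|V|$ and $c\leq b(V)$. Hence
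\begin{equation*}
\frac dc\geq1+\frac{\tau_j|V|}{b(V)}=\frac{e_j(V)}{b(V)}\geq\frac1{\beta_j(t)},
\end{equation*}
as claimed.

Consequently, every nonzero point of $E=\prod_{j\neq i}E_j$ lies in an interval $\pm[\theta y,y]\subset E$, where
\begin{equation*}
\theta=\frac{F(t)}{\beta_i(t)}\leq\frac t{\beta_i(t)}=\frac{a(U)}{b(U)}.
\end{equation*}
By Lemma \ref{remove}, removing $U$ does not change the product.
\end{proof}

\begin{cor}\label{onesided}
If condition (a) of Theorem \ref{interval} holds, the product of an admissible tuple is an interval.
\end{cor}

\begin{proof}
Let $K_i$ be one-sided with $\rho_i\geq0$. One of its unbounded gaps has $0$ as an endpoint, so every bounded gap $U$ satisfies $a(U)\geq\tau_i|U|$. By (\ref{level}), its level $t$ satisfies $\rho_i(t)\leq0\leq\rho_i(q)$, so $t\geq q$. Thus $K_i^*$ is an interval containing $0$. The product is then a union of intervals containing $0$.
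\end{proof}

\subsection{Large gaps}\label{sec:large}

Throughout this subsection, we assume the hypotheses of Lemma \ref{constants} and keep the notation $r=\rho_1/q$. We start with an admissible tuple and replace each $K_i$ by $K_i^*$, which we again call $K_i$. Thus \emph{all bounded gaps are large}. They satisfy $a/b<q/\beta_i(q)<1$, so they accumulate only at $0$. By (\ref{level}), a bounded interval $U$ of $1$-level less than $q$ satisfies
\begin{equation}\label{large}
e_1(U)>\frac{a(U)}q,\qquad f_1(U)>r\,a(U),\qquad f_1(U)>\frac{\rho_1}{\beta_1(q)}\,b(U).
\end{equation}

\begin{lem}\label{order}
Let $U$ be a bounded gap of $K_i$, and let $V$ be another gap of $K_i$.
\begin{itemize}
\item[(1)] If $V$ is on the same side as $U$ and farther from $0$, then $V$ is longer than $U$, and $a(V)\geq e_i(U)$.
\item[(2)] If $V$ is on the opposite side and $|V|\geq|U|$, then $a(V)\geq f_i(U)$.
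\item[(3)] If $i=1$, then $|V|\neq|U|$.
\end{itemize}
\end{lem}

\begin{proof}
In (1), suppose that $|V|\leq|U|$. Then
\begin{equation*}
a(V)\geq|U|+\tau_i|V|\geq(1+\tau_i)|V|=e_i(V)-a(V).
\end{equation*}
So $V$ has level at least $1/2>q$, a contradiction. The inequalities in (1) and (2) now follow from $\operatorname{dist}(U,V)\geq\tau_i|U|$. If two bounded gaps of $K_1$ had equal length, they would be on opposite sides. Then (2) and (\ref{large}) would give both $a(V)>a(U)$ and $a(U)>a(V)$.
\end{proof}

Let $W=K_2\cdots K_n$. If $z\notin\Pi$, then $z\neq0$, and $z/w\notin K_1$ for all nonzero $w\in W$.

\begin{dfn}
For each $j\geq2$, choose a bounded gap $U_j=\pm(a_j,b_j)$ of $K_j$. Put $e_j=e_j(U_j)$ and $I_j=\pm[b_j,e_j]$, with the sign of $U_j$. We call
\begin{equation*}
B=I_2\cdots I_n=\pm[B^-,B^+]
\end{equation*}
a \emph{block}. Let $z\notin\Pi$. We say that
\begin{itemize}
\item[(1)] $z$ \emph{hits} a gap $G$ of $K_1$ if $z/w\in G$ for some nonzero $w\in W$;
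\item[(2)] $z$ \emph{traps} a block $B$ if $z/B$ lies in a bounded gap of $K_1$.
\end{itemize}
\end{dfn}

By Lemma \ref{order}(1), $I_j\subset K_j$. So $B\subset W$, and $z/B$ always lies in a single gap of $K_1$. Moreover,
\begin{equation}\label{block}
\frac{B^-}{B^+}=\prod_{j\geq2}\frac{b_j}{e_j}<\prod_{j\geq2}\beta_j(q)=\frac q{\beta_1(q)},
\end{equation}
so $z/B$ has $1$-level less than $q$. A given $z$ traps only finitely many blocks, because for these blocks the numbers $b_j$ are bounded away from $0$.

\begin{lem}\label{trap}
Let $z\notin\Pi$, and let $G$ be a bounded gap of $K_1$.
\begin{itemize}
\item[(1)] Suppose that $z$ hits $G$. Then there is a block $B$ with $z/B\subset G$ such that $B^-\leq|w|$ for every nonzero $w\in W$ with $z/w\in G$.
\item[(2)] Suppose that $z/B\subset G$ for a block $B$, and let $V$ be a gap of $K_1$ longer than $G$. Then $a(V)>|z|/(qB^+)$ if $V$ is on the same side as $G$, and $a(V)>r|z|/B^+$ otherwise.
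\end{itemize}
\end{lem}

\begin{proof}
The endpoints of $G$ belong to $K_1$, so the set of nonzero $w\in W$ with $z/w\in G$ is compact. Let $x_2\cdots x_n$, with $x_j\in K_j$, be its element of least absolute value. No $x_j$ is a limit of points of $K_j$ closer to $0$, since $G$ is open. As $0\in K_j$, each $x_j$ is the outer endpoint of a bounded gap. These gaps define the block in (1). Part (2) follows from Lemma \ref{order} and from (\ref{large}) applied to $z/B$.
\end{proof}

\begin{lem}\label{separate}
Let $z$ lie in a bounded gap of $\Pi$. Then $z$ traps a block. If $z'$ lies in another gap of $\Pi$, on the same side and farther from $0$, then $|z|<q|z'|$.
\end{lem}

\begin{proof}
Write the outer endpoint of the gap containing $z$ as $xw$, with $x\in K_1$ and $w\in W$. Then $z/w$ lies between $0$ and $x$, hence in a bounded gap $G$ of $K_1$. Let $B$ be the block given by Lemma \ref{trap}(1). Since $|z'|/B^-\geq|z'/w|>|x|$, the interval $z'/B$ lies in a gap on the same side as $G$ and farther from $0$. Lemma \ref{trap}(2) gives $|z'|/B^+>|z|/(qB^+)$.
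\end{proof}

We come to the key lemma. As with the covers of \cite{T}, the starting point is that a large gap forces an interval on the other side of the origin. Here we use that interval to find gaps in all the other factors, and then compare the resulting block with the function $\Phi$.

\begin{lem}\label{key}
Let $z\notin\Pi$, and let $V$ be a bounded gap of $K_1$. Suppose that $z$ hits a gap that is shorter than $V$ and lies on the opposite side. Then $z$ traps a block $B$ with
\begin{equation*}
\frac{B^-}{B^+}<\frac{a(V)}{b(V)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $G$ be the longest gap that is hit by $z$, is shorter than $V$, and lies on the opposite side. Let $B=I_2\cdots I_n$ be the block given by Lemma \ref{trap}(1). Changing the signs of some $K_i$, and of $z$ accordingly, we may assume that $G$, all $I_j$, and $z$ are positive. Write $z/B=[u,v]$, and define $s$ by $f_1([u,v])=u/s$. By (\ref{large}), $0<s<1/r\leq\sigma_1$. Hence, by (\ref{break}),
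\begin{equation}\label{vu}
\frac vu=\frac{1/s+1+\tau_1}{\tau_1}=\frac{\alpha_1(s)}{s^2}.
\end{equation}
For $j\geq2$, put $f_j=f_j(U_j)$ and
\begin{equation*}
Y_j=\prod_{i\neq1,j}I_i=[B^-/b_j,\,B^+/e_j],
\end{equation*}
where an empty product is $\{1\}$.

\smallskip
Step 1) \ We show that
\begin{equation}\label{step1}
f_j\leq\epsilon_jse_j\qquad(j\geq2).
\end{equation}
If $\epsilon_j=0$, this is Lemma \ref{order}(2) applied to the gap $(-\infty,0)$. So let $\epsilon_j=1$.

Among the negative gaps of $K_1$ that are longer than $G$, take the one closest to $0$, and let $-d$ be its inner endpoint. Then $d\geq f_1(G)\geq u/s$. Let $[-d,-c]$ be the component of $K_1\cap(-\infty,0]$ containing $-d$. If $c>0$, then $-c$ is the outer endpoint of a gap $G'$ shorter than $G$. By (\ref{block}), Lemma \ref{order}(2) and (\ref{large}),
\begin{equation*}
\frac{qv}{\beta_1(q)}>u>a(G)\geq f_1(G')>\frac{\rho_1c}{\beta_1(q)}.
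\end{equation*}
So $c<v/r$, and this also holds if $c=0$.

By Lemma \ref{constants}(3),
\begin{equation}\label{room}
rb_j-se_j>\Bigl(r-\frac{1+\tau_j}r\Bigr)b_j\geq b_j\geq|U_j|.
\end{equation}
Since $z=vB^-=uB^+$, we have
\begin{equation*}
[c,d]\cdot Y_j=\Bigl[\frac{cB^-}{b_j},\frac{dB^+}{e_j}\Bigr]\supset\Bigl[\frac z{rb_j},\frac z{se_j}\Bigr].
\end{equation*}
As $z\notin\Pi$, the set $K_j$ must be disjoint from $[-rb_j,-se_j]$. By (\ref{room}), the gap of $K_j$ containing this interval is longer than $U_j$. Lemma \ref{order}(2) now gives $f_j<se_j$.

\smallskip
Step 2) \ Suppose that the lemma fails for $B$, so that $b(V)/a(V)\geq v/u$. (Here $a(V)\geq f_1(G)\geq u/s>0$.) We show that
\begin{equation}\label{step2}
a_j<s^2e_j\qquad(j\geq2).
\end{equation}
By (\ref{vu}),
\begin{equation*}
f_1(V)=\tau_1b(V)-(1+\tau_1)a(V)\geq\frac{a(V)}s\geq\frac u{s^2}.
\end{equation*}
We may assume that $a_j>0$. Since $a_jY_j\subset W$, the interval $z/(a_jY_j)$ lies in a single positive gap $G''$ of $K_1$, and $z$ hits $G''$. The point $a_jB^-/b_j$ of $a_jY_j$ is less than $B^-$. By the choice of $B$, the gap $G''$ is therefore farther from $0$ than $G$, and so it is longer. By the choice of $G$, it cannot be shorter than $V$. Hence
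\begin{equation*}
\frac{ue_j}{a_j}=\frac z{a_jB^+/e_j}>a(G'')\geq f_1(V)\geq\frac u{s^2},
\end{equation*}
which is (\ref{step2}).

\smallskip
Step 3) \ We have $b_j=\beta_j(a_j/e_j)e_j$ and $\tau_jb_j=f_j+(1+\tau_j)a_j$. So (\ref{step1}) and (\ref{step2}) give $b_j/e_j<\alpha_j(s)$ for all $j\geq2$. Together with (\ref{vu}), this yields
\begin{equation*}
1=\frac vu\prod_{j\geq2}\frac{b_j}{e_j}<\Phi(s),
\end{equation*}
contrary to $\Phi\leq1$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We prove Theorem \ref{count} first, and deduce the other theorems from it.

\begin{proof}[Proof of the upper bound in Theorem \ref{count}(1)]
By Lemma \ref{fill}, we may work in the setting of section \ref{sec:large}. Let $Z$ be a set of $k\geq1$ points, taken from $k$ different bounded gaps of $\Pi$. Each of them traps at least one block, and only finitely many.

Among all blocks trapped by points of $Z$, let $B_1$ be one with the smallest ratio $B^-/B^+$. Let $Z_1$ be the set of points of $Z$ that trap $B_1$. Repeat this with $Z\setminus Z_1$, and so on. We obtain blocks $B_1,\dots,B_p$ and a partition $Z=Z_1\sqcup\dots\sqcup Z_p$. Write $k_l=\#Z_l$. We claim the following:
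\begin{itemize}
\item[($*$)] Let $z,z'\in Z_l$, and let $V$ be the gap of $K_1$ containing $z/B_l$. Then every gap hit by $z'$ on the side opposite to $V$ is longer than $V$.
\end{itemize}
Otherwise, by Lemma \ref{key}, $z'$ traps a block $B$ with $B^-/B^+<a(V)/b(V)<B_l^-/B_l^+$. This contradicts the choice of $B_l$.

It follows that all points of $Z_l$ have the same sign. Indeed, if $z,z'\in Z_l$ had opposite signs, each of the gaps containing $z/B_l$ and $z'/B_l$ would be longer than the other. Let $z_l$ and $z_l'$ be the points of $Z_l$ of least and greatest absolute value. By Lemma \ref{separate},
\begin{equation}\label{spread}
|z_l|\leq q^{k_l-1}|z_l'|.
\end{equation}
Let $V_l$ be the gap containing $z_l'/B_l$.

Let $w\in W$ have the sign opposite to that of $B_l$. By ($*$), the point $z_l/w$ lies in a gap that is opposite to $V_l$ and longer than $V_l$. Lemma \ref{trap}(2) gives $|z_l/w|>r|z_l'|/B_l^+$. By (\ref{spread}),
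\begin{equation}\label{opposite}
\rho_1|w|<q^{k_l}B_l^+.
\end{equation}
In particular, $|w|<B_l^+$. So all the blocks $B_l$ have the same sign, since otherwise two of the numbers $B_l^+$ would each be less than the other.

Now let $l\geq2$. The point $z_l$ does not trap $B_{l-1}$, so $z_l/B_{l-1}$ lies in the unbounded gap on the side of $V_l$. Lemma \ref{trap}(2) gives $|z_l|/B_{l-1}^+>|z_l'|/(qB_l^+)$. By (\ref{spread}),
\begin{equation*}
B_{l-1}^+<q^{k_l}B_l^+.
\end{equation*}
Combining these inequalities with (\ref{opposite}) for $l=1$, we obtain
\begin{equation}\label{final}
\rho_1|w|<q^kB_p^+
\end{equation}
for every $w\in W$ whose sign is opposite to that of $B_p$.

Some $K_j$ with $j\geq2$ is two-sided, so $W$ contains points of both signs. Since $W$ is bounded, $\rho_1>0$ and $q<1$, inequality (\ref{final}) bounds $k$. Thus $\Pi$ has finitely many gaps. It has no isolated points, so it is a finite union of closed intervals.

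It remains to prove (\ref{bound}), which is trivial if $k=0$ or $\rho_2\leq0$. Otherwise, write $B_p=I_2\cdots I_n$. Let $x$ be the endpoint of the convex hull of $K_2$ on the side opposite to $I_2$. By Lemma \ref{order}(2) and (\ref{level}), $|x|\geq f_2(U_2)>\rho_2e_2$. Let $w$ be the product of $x$ and the outer endpoints of $I_3,\dots,I_n$. Then $|w|>\rho_2B_p^+$, and (\ref{final}) gives $\rho_1\rho_2<q^k$.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem \ref{count}]
We give two constructions, which are $n$-fold versions of examples in \cite{T}. In both, $k$ may be infinite, with the convention $t^\infty=0$ for $|t|<1$. Both produce sets $E_i$ to which Lemma \ref{cantor} applies, and that lemma turns them into an exact tuple with the same product.

\smallskip
Case 1) \ Suppose either that we are in part (1) and $k\geq1$ is a finite number satisfying (\ref{bound}), or that at most one $\epsilon_i$ equals $1$ and $1\leq k\leq\infty$. Take $t<q$ so close to $q$ that $\rho_i(t)<0$ whenever $\epsilon_i=0$. Put
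\begin{equation*}
c_i=\epsilon_i\bigl(\max\{\rho_i(t),0\}+\delta\bigr).
\end{equation*}
If $q-t$ and $\delta>0$ are small enough, then $c_i<1$, and $c_ic_j\leq t^k$ for all $i\neq j$. In part (1), this follows from (\ref{bound}) and $\rho_1>0$. In the other situation, $c_ic_j=0$. Define
\begin{equation*}
E_i=[-c_i,t^k]\cup\bigcup_{0\leq m<k}t^m[\beta_i(t),1].
\end{equation*}
Its bounded gaps are $U=t^m(t,\beta_i(t))$ for $0\leq m<k$. The distance from $U$ to the next longer gap on its right is exactly $\tau_i|U|$. The distance to the left unbounded gap is
\begin{equation*}
t^{m+1}+c_i\geq t^m\bigl(t+\rho_i(t)\bigr)=\tau_i|U|.
\end{equation*}
So $\tau(E_i)=\tau_i$. A product with two or more negative factors has absolute value at most $t^k$. Therefore
\begin{equation*}
E_1\cdots E_n=[-\max_ic_i,\,t^k]\cup\bigcup_{0\leq m<k}t^m[F(t),1].
\end{equation*}
Since $F(t)>t$, this set has exactly $k$ bounded gaps.

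\smallskip
Case 2) \ Suppose that $\Phi(s)>1$ for some $s\in(0,1)$, that some $\epsilon_i$ equals $1$, and that $1\leq k\leq\infty$. Put $J=(-s)^k[-s,1]$. If $\epsilon_i=1$, let
\begin{equation*}
E_i=J\cup\bigcup_{0\leq m<k}(-s)^m[\alpha_i(s),1].
\end{equation*}
If $\epsilon_i=0$, let $E_i$ be the nonnegative part of this set. The bounded gaps are $U=(-s)^m(s^2,\alpha_i(s))$ for $0\leq m<k$, with $m$ even if $\epsilon_i=0$. The longer gaps on the same side are at distance at least $s^m(1-\alpha_i(s))$ from $U$. Those on the opposite side are at distance at least $s^m(s^2+\epsilon_is)$. These two numbers are at least $\tau_i|U|$, because $\alpha_i(s)\leq\beta_i(s^2)$ and $\alpha_i(s)\leq h_i(s)$ respectively. For $m=0$, both distances are attained and one of them equals $\tau_i|U|$. So $\tau(E_i)=\tau_i$. Since $J\cdot[-s,1]=J$,
\begin{equation*}
E_1\cdots E_n=J\cup\bigcup_{0\leq m<k}(-s)^m[s^2\Phi(s),1].
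\end{equation*}
As $\Phi(s)>1$, this set has exactly $k$ bounded gaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Case (a) is Corollary \ref{onesided}. Suppose that (b) holds and (a) fails. Then $\epsilon_1=\epsilon_2=1$, and $\Phi\leq1$ by Lemma \ref{compare}(1). Theorem \ref{count}(1) gives $q^k>\rho_1\rho_2\geq q$, so $k=0$.

Suppose that neither condition holds. In case (1) of Theorem \ref{count} we have $\rho_1>0$, and so $q>\rho_1\rho_2$. Thus $k=1$ is attained in both cases of that theorem.

Finally, let all $\tau_i$ equal $\tau$. By (\ref{identities}), the inequality $\rho_i\geq0$ means $q\leq\sigma$, and (b) means $q\leq\sigma^2$. Now use (\ref{convex}), together with $\beta_i(\sigma)=1-\sigma$ and $\beta_i(\sigma^2)=1-\sigma-\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
Assume (\ref{HKYn}). By Lemma \ref{check}, $\Phi\leq1$ when all $\epsilon_i$ equal $1$. Lemma \ref{compare}(2) then gives $\rho_2>0$ and $\rho_1\rho_2\geq q^2$.

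Now choose the $\epsilon_i$ so that the given tuple is admissible. This does not change $q$ or the $\rho_i$, and it does not increase $\Phi$. If condition (a) of Theorem \ref{interval} holds, $\Pi$ is an interval. Otherwise $\epsilon_1=\epsilon_2=1$, and Theorem \ref{count}(1) gives $q^k>q^2$. Hence $k\leq1$.

If (\ref{HKYn}) fails, apply Lemma \ref{check} and Theorem \ref{count}(2) with all $\epsilon_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $n=2$, $\tau_1=M$ and $\tau_2=N$. Then
\begin{equation}\label{quadratic}
F(t)-t=\frac{(1-t)(1-MNt)}{(1+M)(1+N)}.
\end{equation}
So the first inequality in (\ref{HKYn}) says $MN\sigma_1^2\geq1$, that is, $N\geq(2M+1)^2/M^3$. Since $\beta_2(\sigma_2^2)=(N^2+3N+1)/(2N+1)^2$, the second one says
\begin{equation*}
\frac{3N+1}{MN}\leq\frac{N(3N+1)}{N^2+3N+1},
\end{equation*}
that is, $M\geq(N^2+3N+1)/N^2$. Thus (\ref{HKYn}) is (\ref{HKY}), and Theorem \ref{trichotomy} applies.
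\end{proof}

\section{Special cases}\label{sec:special}

\begin{rem}
Let $n=2$, $\tau_1=M$, $\tau_2=N$ and $MN>1$. By (\ref{quadratic}), $q=1/(MN)$. Then $\rho_1\geq0$ is equivalent to $N\geq(2M+1)/M^2$, and
\begin{equation*}
\rho_1\rho_2-q=\frac{(MN-1)\bigl((MN-1)^2-2(M+1)(N+1)\bigr)}{M^2N^2(M+1)(N+1)}.
\end{equation*}
So Theorem \ref{interval} reduces to parts (1) and (2) of Theorem \ref{known}.
\end{rem}

\begin{rem}
When some factors are required to be one-sided, the largest number of components can be finite and arbitrarily large. Take
\begin{equation*}
(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,0),\qquad(\tau_1,\tau_2,\tau_3)=(55/9,1/3,1/3).
\end{equation*}
Then $q=\sigma_2=\sigma_3=1/5<\sigma_1^2$, and $\Phi(s_i)<1$ for $i=1,2,3$. Increase $\tau_2$ slightly, decrease $\tau_3$ slightly, and adjust $\tau_1$ so that $q$ stays equal to $1/5$. By Lemma \ref{check}, we still have $\Phi\leq1$. Now $\rho_3<0<\rho_2$, and $\rho_2$ is as small as we wish, so Theorem \ref{count}(1) gives the claim.
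\end{rem}

Lemma \ref{fill} also gives sharp results for particular sets. The case $n=2$ of the following is due to Jiang \cite{Jiang1}.

\begin{cor}
Let $0<\mu\leq\lambda$ with $\lambda+\mu<1$. Let $K$ be the attractor of the maps $x\mapsto\lambda x$ and $x\mapsto\mu x+1-\mu$. The product of $n\geq2$ copies of $K$ equals $[0,1]$ if and only if $(1-\mu)^n\leq\lambda$.
\end{cor}

\begin{proof}
The product is contained in $[0,\lambda]\cup[(1-\mu)^n,1]$, so the condition is necessary. Conversely, take $\tau_i=\tau(K)=\mu/(1-\lambda-\mu)$. The gap $(\lambda,1-\mu)$ has level $\lambda$, and $\beta_i(\lambda)=1-\mu$. Neither map decreases the level of a subinterval of $[0,1]$, so all bounded gaps have level at least $\lambda$. If $F(\lambda)=(1-\mu)^n\leq\lambda$, then $\lambda\geq q$ and all these gaps are small. Lemma \ref{fill} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

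\begin{enumerate}
\item We have assumed that every factor contains the origin. Does Theorem \ref{trichotomy} remain true if we only assume that the origin lies in the convex hull of each factor, and that it belongs to at least one of them? For two factors, interval criteria in this setting are stated in section 5 of \cite{T}.
\item Our examples are designed to be extremal among all Cantor sets of given thickness. For dynamically defined Cantor sets, and for central Cantor sets with different ratios, the optimal conditions asked for in \cite{T} are not determined by our results.
\item For $n=2$, the condition (\ref{HKYn}) also governs intersections \cite{HKY}, \cite{Kraft}. For $n\geq3$, does it play a similar role for the set of solutions of $x_1+\dots+x_n=z$ with $x_i\in K_i$?
\end{enumerate}

\end{document}
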